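\documentclass[11pt]{article}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\def\F{\mathbb{F}} \def\C{\mathbb{C}} \def\Z{\mathbb{Z}} \def\Q{\mathbb{Q}}
\def\H{\mathcal{H}} \def\A{\mathcal{A}} \def\cS{\mathcal{S}}
\def\End{\mathrm{End}} \def\Ind{\mathrm{Ind}} \def\GL{\mathrm{GL}}
\def\tr{\mathrm{tr}} \def\vphi{\varphi} \def\spanning{\textnormal{-span}}

\title{Multiplication in the Gelfand-Graev\\ Hecke algebra of $\GL_n(\F_q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This paper finds defining relations for the double coset basis of the Gelfand-Graev Hecke algebra of $\GL_n(\F_q)$, for every $n$ and $q$. The relations come from parabolic induction, and they define the algebra over every $\Z[1/p,\zeta_p]$-algebra. Over $\C$ they exhibit it as a polynomial ring modulo explicit identities with Gauss sum coefficients. These identities decide exactly which families of numbers are the gamma factors of a representation of $\GL_n(\F_q)$, as the Barnes identity of Li and Soto-Andrade does for $n=2$. The proofs rest on a tensor decomposition of the Hecke algebra.
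\end{abstract}

\section{Introduction}

Gelfand and Graev \cite{GG} discovered that a nondegenerate character of the unitriangular group induces to a multiplicity free representation of $\GL_n(\F_q)$. The Hecke algebra of this representation has since found many uses. Its characters are the Bessel functions from which S.~Gelfand \cite{Ge} built the cuspidal representations. They encode Rankin-Selberg gamma factors and Kloosterman sums \cite{Ni,Zg}, and the integral form of the algebra enters the local Langlands correspondence in families \cite{He}. In his study of unipotent Hecke algebras, Thiem \cite{Th1} indexed its standard basis by polynomials and pointed out that no good set of multiplication relations was known. This paper supplies one.

Let $n\geq 2$, let $U$ be the upper unitriangular subgroup of $G=\GL_n(\F_q)$, and let $e\in \C U$ be the idempotent of a nondegenerate character $\psi$. The \emph{Gelfand-Graev Hecke algebra}
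$$\H_{(n)}=e\C Ge\cong\End_G(\Ind_U^G(\psi))$$
is spanned by the elements $T_g=ege$. For $g\in \GL_m(\F_q)$, put
\begin{equation}\label{bracket}
[g]=T_{\left(\begin{smallmatrix}0& I_{n-m}\\ g&0\end{smallmatrix}\right)}\quad \text{if } m<n,\qquad\qquad [g]=\psi\big((g^{-1})_{n1}\big)\,T_g\quad \text{if } m=n.
\end{equation}

There are four main results.
\begin{enumerate}
\item[(a)] If $g\in \GL_a(\F_q)$, $h\in\GL_b(\F_q)$ and $a+b\leq n$, then
\begin{equation}\label{rule}
[g][h]=q^{-ab}\sum_{Y\in \F_q^{a\times b}}\left[\begin{pmatrix}h&0\\ Y&g\end{pmatrix}\right].
\end{equation}
Together with the evident relations for $U$ and the center, these are \emph{defining relations} for $\H_{(n)}$. After their adjoints are added, the same holds with coefficients of any characteristic not dividing $q$ (Theorem \ref{presentation}). The right side of (\ref{rule}), suitably read, also gives the products with $a+b>n$ (Theorem \ref{table}).

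\item[(b)] There are elements $x_\vphi$, one for each cuspidal representation $\vphi$ of each $\GL_m(\F_q)$ with $m<n$, such that
$$\H_{(n)}\cong \C[\F_q^*][\,x_\vphi\,]\Big/\left(\begin{array}{c}\text{one Barnes relation for each}\\ \text{monomial of degree } n\end{array}\right),$$
where $x_\vphi$ has degree $m$. The Barnes relation rewrites its monomial in terms of monomials of smaller degree, and its coefficients are explicit products of Gauss sums (Theorem \ref{polynomial}).

\item[(c)] A family of complex numbers $\gamma(\vphi)$ is the family of gamma factors of a generic representation of $G$ if and only if it satisfies the Barnes relations (Corollary \ref{existence}). The usual converse theorem says that such a representation is unique; this one says when it exists.

\item[(d)] Let $E_j$ be the span of the $[g]$ with $g$ of size at most $j$. If $a+b=n-1$, then multiplication is a linear isomorphism
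$$\C[\F_q^*]\otimes E_a\otimes E_b^*\longrightarrow \H_{(n)},$$
where $*$ is the involution $T_g\mapsto T_{g^{-1}}$. This also holds integrally (Theorem \ref{tensor}).
\end{enumerate}

Section 2 fixes notation and recalls the basis and the characters of $\H_{(n)}$. Section 3 proves (\ref{rule}) and its extension to all products. Section 4 uses representation theory to turn (\ref{rule}) into multiplication of monomials and derives the Barnes relations. Section 5 proves (d), and Section 6 uses (d) to show that no further relations are needed.

Structure constants of Gelfand-Graev Hecke algebras have been computed in rank two by Chang \cite{Cha} and Paolini-Simion \cite{PS}, and Thiem \cite{Th2} and Curtis \cite{Cu2} gave algorithms for individual products. Helm \cite{He} and Li-Shotton \cite{LSh} identified the algebra with a ring attached to the dual group, but that identification is made through maximal tori and does not give relations among double cosets. The finite Barnes identity for $n=2$ is due to Helversen-Pasotto \cite{HP1}, who also studied $n=3$ \cite{HP2}. The case $n=2$ of (c) goes back to Li and Soto-Andrade \cite{LS}. For general $n$, the Barnes relations are finite analogues of an integral of Gustafson \cite{Gu}.

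That the relations hold is the easier half of (a) and (b). On characters, (\ref{rule}) amounts to the multiplicativity of gamma factors proved by Soudry and Zelingher \cite{SZ}, and the passage between Bessel functions and gamma factors is used in \cite{Zg}. The new point is that the relations are complete. The proof treats $\H_{(n)}$ like the group algebra of the units modulo a polynomial of degree $n$. In this analogy (d) is Thue's lemma, that every residue is a ratio of two small elements; it also resembles Koike's description of the rational characters of $\GL_n(\C)$ \cite{Ko}. Pairing a representation with its contragredient is familiar from the proofs of Jacquet's conjecture \cite{Ni,JL,Chai}. The induction in Section 6 was suggested by an argument of Mangerel \cite{Ma} for multiplicative functions modulo a prime. The other unipotent Hecke algebras, and groups of other types, are not treated here.

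\section{Preliminaries: the standard basis, generic representations, and parabolic induction}

\noindent\textbf{The Hecke algebra.} Let $p$ be the characteristic of $\F_q$, let $G_m=\GL_m(\F_q)$, and let $U_m$ be its upper unitriangular subgroup; $G_0$ is the trivial group. Fix a nontrivial character $\psi:\F_q^+\to\C^*$, and set
$$\psi(u)=\psi(u_{12}+u_{23}+\cdots+u_{m-1,m}),\qquad e_m=\frac{1}{|U_m|}\sum_{u\in U_m}\psi(u)^{-1}u.$$
The algebra $\H_{(m)}=e_m\C G_me_m$ is commutative \cite{GG}, and its elements $T_g=e_mge_m$ satisfy
\begin{equation}\label{equiv}
T_{ugu'}=\psi(u)\psi(u')T_g,\qquad u,u'\in U_m.
\end{equation}
For $z\in\F_q^*$, write $T_z$ for $T_{zI_m}$, so that $T_zT_g=T_{zg}$.

\vspace{.4cm}

\noindent\textbf{The standard basis.} Let $M_m$ be the set of monic $f\in\F_q[X]$ of degree $m$ with $f(0)\neq0$. If $f=a_0+a_1X^{i_1}+\cdots+a_sX^{i_s}+X^m$, with $0<i_1<\cdots<i_s<m$ and all $a_j\neq 0$, let
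$$v_f=\begin{pmatrix} &&&a_sI_{m-i_s}\\ &&\cdots&\\ &a_1I_{i_2-i_1}&&\\ a_0I_{i_1}&&&\end{pmatrix}\qquad\text{and}\qquad T_f=T_{v_f}.$$
By \cite[Theorem 3.2]{Th1}, $\{T_f : f\in M_m\}$ is a basis of $\H_{(m)}$. For every other monomial matrix $v$ there is a $u\in U_m$ with $vuv^{-1}\in U_m$ and $\psi(vuv^{-1})\neq\psi(u)$, so (\ref{equiv}) forces $T_v=0$.

Let $R_0=\Z[1/p,\zeta_p]\subseteq\C$, where $\zeta_p$ is a primitive $p$th root of unity. A \emph{coefficient ring} is a commutative $R_0$-algebra $R$. The difference of two distinct $p$th roots of unity is a unit in $R_0$, so the previous paragraph applies equally to $\H_{(m)}(R)=e_mRG_me_m$.

For $g\in G_m$ with $m<n$, let
$$\tilde g=\begin{pmatrix}0&I_{n-m}\\ g&0\end{pmatrix}\in G_n,\qquad\text{so that}\qquad [g]=T_{\tilde g}.$$
If $f\in M_m$, then $z\tilde v_f=v_{X^n+zf}$. Therefore the standard basis of $\H_{(n)}$ is
\begin{equation}\label{basis}
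\{T_z[v_f]=T_{X^n+zf}\ :\ z\in\F_q^*,\ f\in M_m,\ 0\leq m<n\}.
\end{equation}
For every $m\leq n$, the elements (\ref{bracket}) satisfy $[ugu']=\psi(u)\psi(u')[g]$. When $m=n$, this is because the lower left entry of $g^{-1}$ is constant on $U_ngU_n$. Hence $T_g\mapsto[g]$ defines a linear map
$$\iota_m:\H_{(m)}\longrightarrow\H_{(n)}.$$

\vspace{.2cm}

\noindent\textbf{The inner product.} Let $*$ be the conjugate-linear involution of $\H_{(m)}$ with $T_g^*=T_{g^{-1}}$. Let $\langle x,y\rangle$ be $|U_m|$ times the coefficient of $1$ in $xy^*\in\C G_m$. The standard basis is orthogonal, and
\begin{equation}\label{norm}
\langle T_f,T_f\rangle=\frac{|U_m\cap v_fU_mv_f^{-1}|}{|U_m|}=q^{-\ell(v_f)},
\end{equation}
where $\ell(v)$ is the number of inversions of the permutation underlying $v$.

\vspace{.4cm}

\noindent\textbf{Generic representations.} As in \cite[Section 4]{Th1}, let $\Theta$ be the set of Frobenius orbits of characters of the groups $\F_{q^d}^*$, where characters are identified along norm maps. The orbits $\vphi$ with $|\vphi|=d$ index the cuspidal representations of $G_d$ \cite{Gr}. An irreducible $G_m$-module is \emph{generic} if $e_m$ does not annihilate it. The generic modules $G^\sigma$ are indexed by
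$$\hat\H_{(m)}=\Big\{\sigma:\Theta\to\Z_{\geq0}\ :\ |\sigma|=\sum_{\vphi\in\Theta}|\vphi|\,\sigma_\vphi=m\Big\},$$
where $\sigma_\vphi$ is the multiplicity of $\vphi$ in the cuspidal support. The parabolic induction of $G^\sigma\otimes G^\tau$ contains $G^{\sigma+\tau}$ once and contains no other generic module (see \cite{Ze} or \cite[Section 5]{Th1}). Identify $\vphi$ with its indicator function, and let $\omega_\sigma$ be the central character of $G^\sigma$. Green's degree formula \cite{Gr} (see also \cite[Section 2.2]{Zg}) reads
$$\dim(G^\sigma)=\frac{[G_m:U_m]}{q^m\nu_\sigma},\qquad\text{where}\quad \nu_\sigma=\prod_{\vphi\in\Theta}\prod_{i=1}^{\sigma_\vphi}(1-q^{-i|\vphi|}).$$

An element $x\in\H_{(m)}$ acts on the line $e_mG^\sigma$ by a scalar $x(\sigma)$. This identifies $\H_{(m)}$ with the algebra of functions on $\hat\H_{(m)}$, and $*$ with complex conjugation. The \emph{Bessel function} of $\sigma$ is $J_\sigma(g)=T_g(\sigma)$. If $\varepsilon_\sigma$ is the primitive idempotent belonging to $\sigma$, then Fourier inversion on $G_m$ gives
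\begin{equation}\label{fourier}
\langle x,y\rangle=\sum_{\sigma\in\hat\H_{(m)}}\frac{x(\sigma)\overline{y(\sigma)}}{q^m\nu_\sigma}\qquad\text{and}\qquad \sum_{g\in G_m}J_\sigma(g^{-1})T_g=|U_m|\,q^m\nu_\sigma\,\varepsilon_\sigma.
\end{equation}

\vspace{.2cm}

\noindent\textbf{Parabolic induction.} The next lemma is the formula for the Curtis homomorphism to a split Levi subgroup \cite{Cu1,BK}. The proof is included to fix the normalization.

\begin{lemma}\label{curtis}
Let $|\sigma|=a$ and $|\tau|=b$. Suppose $\Phi$ is a function from $G_{a+b}$ to a complex vector space, with $\Phi(uku')=\psi(u)\psi(u')\Phi(k)$ for $u,u'\in U_{a+b}$. Then
$$\sum_{k\in G_{a+b}}J_{\sigma+\tau}(k^{-1})\Phi(k)=q^{ab}\sum_{g\in G_a}\sum_{h\in G_b}\sum_{Y\in\F_q^{a\times b}}J_\sigma(g^{-1})J_\tau(h^{-1})\,\Phi\begin{pmatrix}h&0\\Y&g\end{pmatrix}.$$
\end{lemma}

\begin{proof}
We may assume that $\Phi$ is scalar valued. Then $x=\sum_k\Phi(k)k^{-1}$ lies in $\H_{(a+b)}$, and the left side is $x(\sigma+\tau)$. Let $P$ be the group of all $\left(\begin{smallmatrix}h&0\\Y&g\end{smallmatrix}\right)$, and let $N$ be the unipotent radical of the opposite parabolic subgroup. Realize $\Ind_P^{G_{a+b}}(G^\tau\otimes G^\sigma)$ on functions with $F(lk)=l\cdot F(k)$ for $l\in P$.

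Choose $w\neq0$ in $e_bG^\tau\otimes e_aG^\sigma$. Let $F$ be supported on $PN$, with $F(lu)=\psi(u)\,l\cdot w$ for $l\in P$ and $u\in N$. Then $U_{a+b}$ acts on $F$ by $\psi$, so $xF=x(\sigma+\tau)F$. Evaluation at $1$ gives
$$x(\sigma+\tau)\,w=\sum_{l\in P,\,u\in N}\Phi(u^{-1}l^{-1})\psi(u)\,l\cdot w=q^{ab}\sum_{l\in P}\Phi(l)\,l^{-1}\cdot w.$$
Now apply $e_b\otimes e_a$.
\end{proof}

\section{A multiplication rule for the standard basis of $\H_{(n)}$}

For $f_1\in M_a$ and $f_2\in M_b$, define $c_{f_1f_2}^f\in R_0$ by the following equation in $\H_{(a+b)}$:
\begin{equation}\label{cdef}
q^{-ab}\sum_{Y\in\F_q^{a\times b}}T_{\left(\begin{smallmatrix}v_{f_2}&0\\Y&v_{f_1}\end{smallmatrix}\right)}=\sum_{f\in M_{a+b}}c_{f_1f_2}^f\,T_f.
\end{equation}
These numbers are exponential sums, and they do not involve $n$. By (\ref{basis}), the next theorem expresses every structure constant of every $\H_{(n)}$ in terms of them.

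\begin{theorem}\label{table}
Equation (\ref{rule}) holds. Moreover, suppose $f_1\in M_a$ and $f_2\in M_b$ with $1\leq a,b<n$, and let $r=a+b-n$. Then
$$T_{X^n+f_1}T_{X^n+f_2}=\left\{\begin{array}{ll}
\displaystyle\sum_{f\in M_{a+b}}c_{f_1f_2}^f\,T_{X^n+f}, & \text{if } r<0,\vspace{.15cm}\\
\displaystyle\sum_{f\in M_n}c_{f_1f_2}^f\,\psi(s_f)\,T_f, & \text{if } r=0,\vspace{.15cm}\\
\displaystyle q^{r(r+1)/2}\sum_{f\in M_n}c_{f_1f_2}^{X^{n+r}-2X^n+f}\,T_f, & \text{if } r>0,
\end{array}\right.$$
where $s_f$ is the inverse of the coefficient of $X^{n-1}$ in $f$, or $0$ if that coefficient vanishes.
\end{theorem}

For example, if $y\neq0$, then
$$\begin{pmatrix}t&0\\y&s\end{pmatrix}=\begin{pmatrix}1&t/y\\0&1\end{pmatrix}\begin{pmatrix}0&-st/y\\y&0\end{pmatrix}\begin{pmatrix}1&s/y\\0&1\end{pmatrix},$$
so for all $n\geq3$ and $s,t\in\F_q^*$,
$$q\,T_{X^n+X+s}\,T_{X^n+X+t}=\delta_{st}\,T_{X^n+X^2+s}+\sum_{y\in\F_q^*}\psi\Big(\frac{s+t}{y}\Big)\,T_{X^n+X^2-(st/y)X+y}.$$

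\begin{proof}
Let $g\in G_a$ and $h\in G_b$, with $1\leq a,b<n$. The product $[g][h]$ is the average over $u\in U_n$ of
$$F(u)=\psi(u)^{-1}T_{\tilde gu\tilde h}.$$
For $u'\in U_{n-a}$ and $u''\in U_{n-b}$,
$$\tilde g\,(I_a\oplus u')=(u'\oplus I_a)\,\tilde g\qquad\text{and}\qquad (u''\oplus I_b)\,\tilde h=\tilde h\,(I_b\oplus u'').$$
Hence $F\big((I_a\oplus u')u(u''\oplus I_b)\big)=F(u)$. These multiplications do not change the upper right $a\times b$ corner $Y$ of $u$. They can be used to clear first the last $n-a$ rows of $u$ and then its first $n-b$ columns. Thus $F(u)=F(u_Y)$, where $u_Y$ has corner $Y$ and agrees with $I_n$ elsewhere. So $[g][h]$ is the average of $F(u_Y)$ over the corners $Y$ that occur. Put
$$k_Y=\begin{pmatrix}h&0\\gYh&g\end{pmatrix},\qquad\text{so that}\qquad k_Y^{-1}=\begin{pmatrix}h^{-1}&0\\-Y&g^{-1}\end{pmatrix}.$$

Suppose $r\leq0$. Then every $Y$ occurs, and block multiplication shows that $\tilde gu_Y\tilde h$ is $\tilde k_Y$ if $r<0$ and $k_Y$ if $r=0$. If $r<0$, then $\psi(u_Y)=1$. If $r=0$, then $\psi(u_Y)^{-1}=\psi(-Y_{a1})=\psi((k_Y^{-1})_{n1})$. In both cases $F(u_Y)=[k_Y]$, which proves (\ref{rule}). Since $(v_f^{-1})_{n1}=s_f$, the first two formulas follow.

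Suppose $r>0$. The corners that occur are the $q^{ab-r(r+1)/2}$ matrices
$$Y=\begin{pmatrix}Y_1&Y_2\\Y_3&Y_4\end{pmatrix}\quad\text{with } Y_3\in U_r,\qquad\text{and}\qquad u_Y=\begin{pmatrix}I_{a-r}&Y_1&Y_2\\0&Y_3&Y_4\\0&0&I_{b-r}\end{pmatrix}.$$
Let $\Phi:\H_{(n+r)}\to\H_{(n)}$ be the linear map which sends $T_{X^{n+r}-2X^n+f}$ to $T_f$ for $f\in M_n$, and kills the other basis elements. The polynomial $X^{n+r}-2X^n+f$ corresponds to the matrix $\left(\begin{smallmatrix}0&-I_r\\v_f&0\end{smallmatrix}\right)$. Therefore
$$\Phi\Big(T_{\left(\begin{smallmatrix}0&-I_r\\k&0\end{smallmatrix}\right)}\Big)=T_k\qquad\text{for all } k\in G_n,$$
and $\Phi(T_l)=0$ unless the lower left $r\times r$ corner of $-l^{-1}$ lies in $U_r$. In particular, $\Phi(T_{k_Y})=0$ unless $Y_3\in U_r$. By (\ref{cdef}), it remains to show that $\Phi(T_{k_Y})=F(u_Y)$ when $Y_3\in U_r$.

Let $g_1=I_{n-a}\oplus g$ and $h_1=h\oplus I_{n-b}$, and put
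$$C=\begin{pmatrix}0&I_{b-r}&0\\Y_1&Y_2&I_{a-r}\\Y_3&Y_4&0\end{pmatrix},\qquad P=\begin{pmatrix}-Y_3^{-1}Y_4&0&Y_3^{-1}\end{pmatrix},\qquad Q=\begin{pmatrix}Y_3^{-1}\\0\\-Y_1Y_3^{-1}\end{pmatrix}.$$
Then $\tilde gu_Y\tilde h=g_1Ch_1$. Also $PC$ consists of the first $r$ rows of $I_n$, $CQ$ consists of the last $r$ columns of $I_n$, and $PCQ=Y_3^{-1}$. It follows that
$$k_Y=\begin{pmatrix}I_r&Pg_1^{-1}\\0&I_n\end{pmatrix}\begin{pmatrix}0&-Y_3^{-1}\\g_1Ch_1&0\end{pmatrix}\begin{pmatrix}I_n&h_1^{-1}Q\\0&I_r\end{pmatrix}.$$
Because $a,b<n$, we have $(Pg_1^{-1})_{r1}=-(Y_4)_{r1}$ and $(h_1^{-1}Q)_{n1}=-(Y_1)_{a-r,1}$. Consequently,
\begin{equation*}
\Phi(T_{k_Y})=\psi(-(Y_4)_{r1})\,\psi(Y_3)^{-1}\,\psi(-(Y_1)_{a-r,1})\,T_{g_1Ch_1}=F(u_Y).\qedhere
\end{equation*}
\end{proof}

\section{A monomial basis via the representation theory of $\H_{(n)}$}

For $\sigma\in\hat\H_{(m)}$ with $0\leq m\leq n$, define
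\begin{equation}\label{xdef}
x_\sigma=q^{m(n-m)}\sum_{g\in G_m}J_\sigma(g^{-1})\,[g]\ \in\H_{(n)}.
\end{equation}
In particular $x_0=1$. For $0\leq j<n$, let $E_j$ be the span of $\{[g] : g\in G_m,\ m\leq j\}$. It has dimension $|M_0|+\cdots+|M_j|=q^j$.

\begin{theorem}\label{monomial}\
\begin{enumerate}
\item[(a)] If $|\sigma|+|\tau|\leq n$, then $x_\sigma x_\tau=x_{\sigma+\tau}$. Thus $x_\sigma=\prod_\vphi x_\vphi^{\sigma_\vphi}$.
\item[(b)] The set $\{x_\sigma:|\sigma|\leq j\}$ is a basis of $E_j$. The set $\{T_zx_\sigma : z\in\F_q^*,\ |\sigma|<n\}$ is an orthogonal basis of $\H_{(n)}$, and
$$\langle T_zx_\sigma,T_zx_\sigma\rangle=q^{n|\sigma|}\nu_\sigma.$$
\item[(c)] If $|\sigma|=n$, then $x_\sigma$ satisfies the \emph{Barnes relation}
\begin{equation}\label{barnes}
x_\sigma=q^{\binom n2}\sum_{z\in\F_q^*}\omega_\sigma(z)^{-1}T_z\left(\psi(z^{-1})\sum_{|\rho|=n-1}\frac{\overline{x_\rho(\sigma)}}{q^{n|\rho|}\nu_\rho}\,x_\rho+\sum_{|\rho|<n-1}\frac{\overline{x_\rho(\sigma)}}{q^{n|\rho|}\nu_\rho}\,x_\rho\right).
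\end{equation}
\end{enumerate}
\end{theorem}

\noindent\textbf{Remark.} For $\pi\in\hat\H_{(n)}$ and $|\sigma|=m$, definition (\ref{xdef}) says that
$$x_\sigma(\pi)=q^{m(2n-m-1)/2}\,\gamma(G^\pi\times (G^\sigma)^\vee,\psi),$$
where $\gamma$ is the Rankin-Selberg gamma factor as normalized in \cite[Section 2]{Zg}. By the work of Ye, Soudry and Zelingher \cite{YZ,SZ}, collected in \cite[Section 2]{Zg},
\begin{equation}\label{gauss}
x_\vphi(\pi)=(-1)^{n|\vphi|}\,\omega_\vphi(-1)^{n-1}\prod_{\vphi'\in\Theta}\ \prod_{(\alpha,\beta)}\Big(-\sum_{y\in\F_{q^d}^*}(\alpha^{-1}\beta)(y)\,\psi(\tr\, y)\Big)^{\pi_{\vphi'}},
\end{equation}
where $(\alpha,\beta)$ runs over representatives of the Frobenius orbits on $\vphi'\times\vphi$, and $d$ is the least common multiple of $|\vphi|$ and $|\vphi'|$. So the coefficients in (\ref{barnes}) are explicit products of Gauss sums. The proofs below do not use (\ref{gauss}).

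\begin{proof}
(a) Let $a=|\sigma|$ and $b=|\tau|$. Lemma \ref{curtis} for $\Phi(k)=[k]$, followed by (\ref{rule}), gives
$$\sum_{k\in G_{a+b}}J_{\sigma+\tau}(k^{-1})[k]=q^{2ab}\Big(\sum_{g\in G_a}J_\sigma(g^{-1})[g]\Big)\Big(\sum_{h\in G_b}J_\tau(h^{-1})[h]\Big).$$
The claim follows, since $(a+b)(n-a-b)+2ab=a(n-a)+b(n-b)$.

(b) By (\ref{fourier}),
\begin{equation}\label{xeps}
x_\sigma=q^{m(n-m)}|U_m|\,q^m\nu_\sigma\,\iota_m(\varepsilon_\sigma),\qquad m=|\sigma|.
\end{equation}
Suppose $m<n$. The map $\iota_m$ sends standard basis elements to distinct standard basis elements, and $\ell(\tilde v_f)=\ell(v_f)+m(n-m)$. By (\ref{norm}), it multiplies inner products by $q^{-m(n-m)}$. By (\ref{basis}), $\H_{(n)}$ is the orthogonal direct sum of the spaces $T_z\iota_m(\H_{(m)})$. The $\varepsilon_\sigma$ are an orthogonal basis of $\H_{(m)}$ with $\langle\varepsilon_\sigma,\varepsilon_\sigma\rangle=(q^m\nu_\sigma)^{-1}$. This gives both bases, and
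$$\langle T_zx_\sigma,T_zx_\sigma\rangle=q^{m(n-m)}|U_m|^2q^m\nu_\sigma=q^{mn}\nu_\sigma.$$

(c) Expand $\varepsilon_\sigma$ in the orthogonal basis of (b). By (\ref{fourier}),
$$q^n\nu_\sigma\varepsilon_\sigma=\sum_{z\in\F_q^*}\sum_{|\rho|<n}\frac{\omega_\sigma(z)^{-1}\,\overline{x_\rho(\sigma)}}{q^{n|\rho|}\nu_\rho}\,T_zx_\rho.$$
If $g\in G_m$, then the lower left entry of $(z\tilde g)^{-1}$ is $z^{-1}$ for $m=n-1$, and it is $0$ for $m<n-1$. So $\iota_n$ multiplies $T_zx_\rho$ by $\psi(z^{-1})$ if $|\rho|=n-1$, and fixes it otherwise. Now use (\ref{xeps}).
\end{proof}

Parts (a) and (b) say that the functions $x_\vphi$ have the low moments of independent random variables, as traces of powers of a random unitary matrix do \cite{DS}. This gives a limit law for gamma factors over a fixed field.

\begin{corollary}
Fix $q$, and choose $\pi\in\hat\H_{(n)}$ with probability proportional to $\dim(G^\pi)$. As $n\to\infty$, any finite set of the variables $q^{-n|\vphi|/2}x_\vphi(\pi)$ converges in distribution to independent, rotation invariant variables $y_\vphi$. If $t=q^{-|\vphi|}$ and $j\geq0$, then $|y_\vphi|^2=t^j$ with probability $t^j\prod_{i>j}(1-t^i)$.
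\end{corollary}

\begin{proof}
By Euler's identity, the mean of $|y_\vphi|^{2k}$ is $\prod_{i=1}^k(1-t^i)$. Hence the mean of $\prod_\vphi y_\vphi^{\sigma_\vphi}\bar y_\vphi^{\tau_\vphi}$ is $\delta_{\sigma\tau}\nu_\sigma$. By (\ref{fourier}) and Theorem \ref{monomial}, the given variables have the same moment once $n>|\sigma|,|\tau|$. A compactly supported distribution is determined by its moments.
\end{proof}

\section{A tensor decomposition of $\H_{(n)}$}

For a coefficient ring $R$, define $E_j\subseteq\H_{(n)}(R)$ as in Section 4, and let
$$Z=R\spanning\{T_z : z\in\F_q^*\},\qquad E_j^*=R\spanning\{T_{\tilde g^{-1}} : g\in G_m,\ m\leq j\}.$$
Each of $Z$, $E_j$ and $E_j^*$ is spanned by part of the standard basis.

\begin{theorem}\label{tensor}
Let $R$ be a coefficient ring, and let $a,b\geq0$ with $a+b=n-1$. Then the multiplication map
$$\mu:Z\otimes E_a\otimes E_b^*\longrightarrow\H_{(n)}(R)$$
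is an isomorphism of $R$-modules.
\end{theorem}

\begin{proof}
Both sides are free of rank $(q-1)q^{n-1}$. In the standard bases, $\mu$ is given by a square matrix $B$ over $R_0$ which does not depend on $R$. Since $R_0$ is closed under complex conjugation, $\det B$ is a unit as soon as $|\det B|^2$ is an integral power of $q$. We may therefore take $R=\C$. Put $y_\sigma=q^{-n|\sigma|/2}x_\sigma$, and let
$$\mathcal I=\{(\sigma,\tau)\ :\ |\sigma|\leq a,\ |\tau|\leq b\}.$$
There are three steps.
\begin{enumerate}
\item[(a)] The Gram matrix of $\{T_zy_\sigma y_\tau^* : z\in\F_q^*,\ (\sigma,\tau)\in\mathcal I\}$ is the direct sum of $q-1$ copies of the matrix
$$K_{(\sigma,\tau),(\sigma',\tau')}=\delta_{\sigma+\tau',\,\sigma'+\tau}\ \nu_{\sigma+\tau'}.$$
\item[(b)] $\det K=\prod_{(\sigma,\tau)\in\mathcal I}q^{-\sigma\cdot\tau}\nu_\sigma\nu_\tau$, where $\sigma\cdot\tau=\sum_\vphi|\vphi|\sigma_\vphi\tau_\vphi$.
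\item[(c)] $|\det B|^2$ is an integral power of $q$.
\end{enumerate}

(a) Since $\H_{(n)}$ is commutative, the starred factors may be moved across the inner product. By Theorem \ref{monomial} (a),
$$\langle T_zy_\sigma y_\tau^*,\,T_{z'}y_{\sigma'}y_{\tau'}^*\rangle=\langle T_zy_\sigma y_{\tau'},\,T_{z'}y_{\sigma'}y_\tau\rangle=\langle T_zy_{\sigma+\tau'},\,T_{z'}y_{\sigma'+\tau}\rangle.$$
Both $\sigma+\tau'$ and $\sigma'+\tau$ have size at most $a+b<n$, so Theorem \ref{monomial} (b) applies.

(b) Write $(t)_i=\prod_{k=1}^i(1-t^k)$, and suppose $i+j'=i'+j$. The $q$-Vandermonde identity for Gaussian binomial coefficients says that
$$\binom{i+j'}{i'}_t=\sum_s\binom{i}{s}_t\binom{j'}{i'-s}_t\,t^{ss'},\qquad\text{where}\quad s'=s+j-i.$$
Multiplication by $(t)_{i'}(t)_j$ gives
\begin{equation}\label{vandermonde}
(t)_{i+j'}=\sum_s\frac{(t)_i(t)_j}{(t)_{i-s}(t)_s(t)_{s'}}\cdot t^{ss'}(t)_s(t)_{s'}\cdot\frac{(t)_{i'}(t)_{j'}}{(t)_{i'-s}(t)_s(t)_{s'}},
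\end{equation}
where the sum is over those $s$ for which every subscript is nonnegative.

Let $D$ be the diagonal $\mathcal I\times\mathcal I$ matrix with entries $q^{-\sigma\cdot\tau}\nu_\sigma\nu_\tau$, and let
$$L_{(\sigma,\tau),(\alpha,\beta)}=\left\{\begin{array}{ll}\dfrac{\nu_\sigma\nu_\tau}{\nu_\rho\nu_\alpha\nu_\beta}, & \text{if } (\sigma,\tau)=(\alpha+\rho,\beta+\rho)\text{ for some }\rho:\Theta\to\Z_{\geq0},\vspace{.15cm}\\ 0, & \text{otherwise.}\end{array}\right.$$
Then $K=LDL^{\mathsf T}$. Indeed, if $\sigma-\tau\neq\sigma'-\tau'$, then the $((\sigma,\tau),(\sigma',\tau'))$ entry is zero on both sides. Otherwise, the required equality is the product over $\vphi$ of (\ref{vandermonde}), with $t=q^{-|\vphi|}$ and $(i,j,i',j')=(\sigma_\vphi,\tau_\vphi,\sigma'_\vphi,\tau'_\vphi)$. No terms are lost, because $(\alpha+\rho,\beta+\rho)\in\mathcal I$ implies $(\alpha,\beta)\in\mathcal I$. When $\mathcal I$ is ordered by $|\sigma|$, the matrix $L$ is unitriangular. Hence $\det K=\det D$.

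(c) Give $Z\otimes E_a\otimes E_b^*$ the product inner product. Divide the Gram determinant of the image of a basis under $\mu$ by the Gram determinant of the basis itself. The quotient does not depend on the basis. The basis $\{T_z\otimes y_\sigma\otimes y_\tau^*\}$ is orthogonal with squared norms $\nu_\sigma\nu_\tau$, so by (a) and (b) the quotient is
$$\prod_{(\sigma,\tau)\in\mathcal I}q^{-(q-1)\,\sigma\cdot\tau}.$$
For the standard basis, (\ref{norm}) shows that the quotient is $|\det B|^2$ times an integral power of $q$.
\end{proof}

\noindent\textbf{Remark.} The theorem shows that $Z$, $E_{\lfloor n/2\rfloor}$ and $E^*_{\lfloor (n-1)/2\rfloor}$ generate $\H_{(n)}(R)$. Over an algebraically closed field of characteristic different from $p$, generic irreducible $G_n$-modules correspond to characters of the Hecke algebra. Such a module is therefore determined by its central character and the values of its Bessel function at the matrices $\tilde g^{\pm1}$, for $g$ of size at most $n/2$. Over $\C$, the value at $\tilde g^{-1}$ is the conjugate of the value at $\tilde g$, and one recovers the converse theorem of Nien \cite{Ni} and Soudry-Zelingher \cite{SZ}.

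\section{A presentation of $\H_{(n)}$}

For $g\in G_m$, the adjoint of $[g]$ is
$$[g]^*=T_{\tilde g^{-1}}\quad\text{if } m<n,\qquad\qquad [g]^*=\psi\big(-(g^{-1})_{n1}\big)\,T_{g^{-1}}\quad\text{if } m=n.$$
These formulas and (\ref{bracket}) make sense over any coefficient ring.

\begin{theorem}\label{presentation}
Let $R$ be a coefficient ring. Then $\H_{(n)}(R)$ is the associative $R$-algebra with generators $\{T_g : g\in G_n\}$ and relations
\begin{enumerate}
\item[(R1)] $T_1=1$ and $T_{ugu'}=\psi(u)\psi(u')T_g$, for $u,u'\in U_n$,
\item[(R2)] $T_zT_g=T_gT_z=T_{zg}$, for $z\in\F_q^*$,
\item[(R3)] $[g][h]=q^{-ab}\sum_Y\left[\left(\begin{smallmatrix}h&0\\Y&g\end{smallmatrix}\right)\right]$,
\item[(R4)] $[g]^*[h]^*=q^{-ab}\sum_Y\left[\left(\begin{smallmatrix}h&0\\Y&g\end{smallmatrix}\right)\right]^*$,
\end{enumerate}
where in (R3) and (R4), $g\in G_a$ and $h\in G_b$ with $a,b\geq1$ and $a+b\leq n$. If $\Q\subseteq R$, then (R4) may be omitted.
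\end{theorem}

The proof depends on the following consequence of Theorem \ref{tensor}. For $0\leq j<n$, put $V_j=ZE_j$ and $V_j^*=ZE_j^*$. Then $V_0=V_0^*=Z$ and $V_{n-1}=V_{n-1}^*=\H_{(n)}(R)$.

\begin{lemma}\label{extend}
Let $\A$ be a commutative $R$-algebra, and let $\lambda:\H_{(n)}(R)\to\A$ be an $R$-linear map with $\lambda(1)=1$. Suppose that whenever $0\leq a,b<n$ and $a+b\leq n$,
\begin{enumerate}
\item[(i)] $\lambda(xy)=\lambda(x)\lambda(y)$ for all $x\in V_a$ and $y\in V_b$,
\item[(ii)] $\lambda(xy)=\lambda(x)\lambda(y)$ for all $x\in V_a^*$ and $y\in V_b^*$.
\end{enumerate}
Then $\lambda$ is an algebra homomorphism. If $\Q\subseteq R$, then (i) alone suffices.
\end{lemma}

\begin{proof}
The set
$$\cS=\{x\ :\ \lambda(xy)=\lambda(x)\lambda(y)\text{ for all } y\in\H_{(n)}(R)\}$$
is a subalgebra of $\H_{(n)}(R)$. We show by induction on $j$ that it contains $V_j$ and $V_j^*$. For $j=0$, this is (i) with $a=0$ and $b=n-1$.

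Let $1\leq j<n$ and $x\in V_j$. By Theorem \ref{tensor}, the algebra is spanned by the products $y_1y_2$ with $y_1\in V_{n-j}$ and $y_2\in V_{j-1}^*$. By induction $y_2\in\cS$, and (i) applies to the pair $x,y_1$. Hence
$$\lambda(xy_1y_2)=\lambda(xy_1)\lambda(y_2)=\lambda(x)\lambda(y_1)\lambda(y_2)=\lambda(x)\lambda(y_1y_2).$$
Thus $V_j\subseteq\cS$. The same argument, using (ii) with $y_1\in V_{n-j}^*$ and $y_2\in V_{j-1}$, gives $V_j^*\subseteq\cS$.

If $\Q\subseteq R$, then (ii) is not needed, because $V_j^*$ lies in the subalgebra generated by $V_j$. For $R=\C$ this holds since a unital algebra of functions on a finite set is spanned by indicator functions, and so is closed under complex conjugation. The inclusion descends to $\Q(\zeta_p)$ by linear algebra, and then extends to every $\Q(\zeta_p)$-algebra.
\end{proof}

\begin{proof}[Proof of Theorem \ref{presentation}]
Let $\A$ be the algebra defined by the relations, and write $S_g$ for its generators. By (R1) and Section 2, $S_g=0$ unless $g$ lies in some $U_nv_fU_n$.

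First, $\A$ is commutative, by Gelfand's usual argument. Let $g^\sharp$ be the reflection of a square matrix $g$ in its antidiagonal. This is an antiautomorphism of each $G_m$. It preserves $U_m$, $\psi$ and the lower left entry, it fixes every $v_f$, and it commutes with $g\mapsto\tilde g$. Also,
$$\begin{pmatrix}h&0\\Y&g\end{pmatrix}^\sharp=\begin{pmatrix}g^\sharp&0\\Y'&h^\sharp\end{pmatrix},$$
where $Y\mapsto Y'$ is a bijection from $\F_q^{a\times b}$ to $\F_q^{b\times a}$. So $S_g\mapsto S_{g^\sharp}$ preserves each of the four families of relations, with products reversed, and it defines an antiautomorphism of $\A$. By (R1) it fixes every generator. Hence the generators commute.

By Theorem \ref{table} and its image under $*$, the relations hold in $\H_{(n)}(R_0)$, and therefore in $\H_{(n)}(R)$. So there is a homomorphism $\theta:\A\to\H_{(n)}(R)$ with $\theta(S_g)=T_g$. By (R1) there is a linear map $\lambda:\H_{(n)}(R)\to\A$ with $\lambda(T_g)=S_g$ for all $g$. Relations (R2) and (R3) give hypothesis (i) of Lemma \ref{extend}, while (R2) and (R4) give (ii). Thus $\lambda$ is a homomorphism, and it is inverse to $\theta$.
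\end{proof}

In the monomial basis, the relations (R3) with $a+b<n$ become trivial, and those with $a+b=n$ become the Barnes relations.

\begin{theorem}\label{polynomial}
Let $Z\cong\C[\F_q^*]$ be the span of the $T_z$. Then $\H_{(n)}$ is the quotient of the polynomial ring
$$Z[\,x_\vphi\ :\ \vphi\in\Theta,\ |\vphi|<n\,]$$
by the relations (\ref{barnes}), one for each noncuspidal $\sigma\in\hat\H_{(n)}$. In these relations, $x_\sigma$ and $x_\rho$ stand for the monomials $\prod_\vphi x_\vphi^{\sigma_\vphi}$ and $\prod_\vphi x_\vphi^{\rho_\vphi}$.
\end{theorem}

\begin{proof}
Let $\A$ be the quotient. By Theorem \ref{monomial} there is a homomorphism $\theta:\A\to\H_{(n)}$. There is also a $Z$-linear map $\lambda:\H_{(n)}\to\A$ which sends each $x_\rho$ with $|\rho|<n$ to the corresponding monomial. Suppose $|\sigma|,|\tau|<n$. The equation $\lambda(x_\sigma x_\tau)=\lambda(x_\sigma)\lambda(x_\tau)$ holds by Theorem \ref{monomial} (a) if $|\sigma|+|\tau|<n$. If $|\sigma|+|\tau|=n$, then it is the Barnes relation for $\sigma+\tau$, which is noncuspidal. By Lemma \ref{extend}, $\lambda$ is a homomorphism, and it is inverse to $\theta$.
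\end{proof}

For example, let $q=2$ and $n=3$. The generators are $x=x_1$, for the trivial character $1$, and $y=x_\vphi$, for the unique orbit $\vphi$ of size $2$. By (\ref{gauss}), the pair $(x,y)$ takes the values $(-1,-8)$ and $(2,4)$ on the two noncuspidal generic representations. The Barnes relations are
$$x^3=8-2x-\tfrac13x^2+\tfrac43y\qquad\text{and}\qquad xy=8+4x-\tfrac43x^2-\tfrac23y.$$
Eliminating $y$ leaves
$$(x+1)(x-2)(x^2+2x+8)=0.$$
The two new roots $-1\pm\sqrt{-7}$ are the Gauss sums of $\F_8$, and they belong to the two cuspidal representations of $\GL_3(\F_2)$.

The characters of $\H_{(n)}$ correspond to the generic representations of $G_n$. So Theorem \ref{polynomial} has the following consequence.

\begin{corollary}\label{existence}
Let $\omega$ be a character of $\F_q^*$. Let $\gamma(\vphi)$ be a complex number for each $\vphi\in\Theta$ with $|\vphi|<n$, and put $\gamma(\sigma)=\prod_\vphi\gamma(\vphi)^{\sigma_\vphi}$. The following are equivalent.
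\begin{enumerate}
\item[(a)] There is a generic irreducible representation $G^\pi$ of $\GL_n(\F_q)$ with central character $\omega$ such that $x_\vphi(\pi)=\gamma(\vphi)$ for all $\vphi$ with $|\vphi|<n$.
\item[(b)] For every noncuspidal $\sigma\in\hat\H_{(n)}$,
$$q^{-\binom n2}\gamma(\sigma)=\Big(\sum_{z\in\F_q^*}(\omega^{-1}\omega_\sigma)(z)\psi(z)\Big)\sum_{|\rho|=n-1}\frac{\overline{x_\rho(\sigma)}\,\gamma(\rho)}{q^{n|\rho|}\nu_\rho}+(q-1)\,\delta_{\omega,\omega_\sigma}\sum_{|\rho|<n-1}\frac{\overline{x_\rho(\sigma)}\,\gamma(\rho)}{q^{n|\rho|}\nu_\rho}.$$
\end{enumerate}
When they hold, $\pi$ is unique.
\end{corollary}

\noindent\textbf{Remark.} The corollary makes no assumption on the absolute values of the $\gamma(\vphi)$. Combined with (\ref{gauss}), it shows that for each $\omega$ the equations in (b) have exactly $q^{n-1}$ solutions, and that every solution is a family of products of Gauss sums.

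\begin{thebibliography}{999}

\bibitem[BK]{BK} Bonnaf\'e, C. and Kessar, R. ``On the endomorphism algebras of modular Gelfand-Graev representations.'' \emph{Journal of Algebra} \textbf{320} (2008): 2847-2870.

\bibitem[Ch1]{Chai} Chai, J. ``Bessel functions and local converse conjecture of Jacquet.'' \emph{Journal of the European Mathematical Society} \textbf{21} (2019): 1703-1728.

\bibitem[Ch2]{Cha} Chang, B. ``Decomposition of Gelfand-Graev characters of $\GL_3(q)$.'' \emph{Communications in Algebra} \textbf{4} (1976): 375-401.

\bibitem[Cu1]{Cu1} Curtis, C. ``On the Gelfand-Graev representations of a reductive group over a finite field.'' \emph{Journal of Algebra} \textbf{157} (1993): 517-533.

\bibitem[Cu2]{Cu2} Curtis, C. ``Notes on the structure constants of Hecke algebras of induced representations of finite Chevalley groups.'' \emph{Pacific Journal of Mathematics} \textbf{279} (2015): 181-202.

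\bibitem[DS]{DS} Diaconis, P. and Shahshahani, M. ``On the eigenvalues of random matrices.'' \emph{Journal of Applied Probability} \textbf{31A} (1994): 49-62.

\bibitem[GG]{GG} Gelfand, I.M. and Graev, M.I. ``Construction of irreducible representations of simple algebraic groups over a finite field.'' \emph{Soviet Mathematics Doklady} \textbf{3} (1962): 1646-1649.

\bibitem[Ge]{Ge} Gelfand, S.I. ``Representations of the full linear group over a finite field.'' \emph{Mathematics of the USSR-Sbornik} \textbf{12} (1970): 13-39.

\bibitem[Gr]{Gr} Green, J.A. ``The characters of the finite general linear groups.'' \emph{Transactions of the American Mathematical Society} \textbf{80} (1955): 402-447.

\bibitem[Gu]{Gu} Gustafson, R. ``Some $q$-beta and Mellin-Barnes integrals on compact Lie groups and Lie algebras.'' \emph{Transactions of the American Mathematical Society} \textbf{341} (1994): 69-119.

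\bibitem[He]{He} Helm, D. ``Curtis homomorphisms and the integral Bernstein center for $\GL_n$.'' \emph{Algebra and Number Theory} \textbf{14} (2020): 2607-2645.

\bibitem[HP1]{HP1} Helversen-Pasotto, A. ``L'identit\'e de Barnes pour les corps finis.'' \emph{Comptes Rendus de l'Acad\'emie des Sciences de Paris} \textbf{286} (1978): A297-A300.

\bibitem[HP2]{HP2} Helversen-Pasotto, A. ``Darstellungen von $\GL(3,\F_q)$ und Gau\ss sche Summen.'' \emph{Mathematische Annalen} \textbf{260} (1982): 1-21.

\bibitem[JL]{JL} Jacquet, H. and Liu, B. ``On the local converse theorem for $p$-adic $\GL_n$.'' \emph{American Journal of Mathematics} \textbf{140} (2018): 1399-1422.

\bibitem[Ko]{Ko} Koike, K. ``On the decomposition of tensor products of the representations of the classical groups: by means of the universal characters.'' \emph{Advances in Mathematics} \textbf{74} (1989): 57-86.

\bibitem[LSh]{LSh} Li, T.-J. and Shotton, J. ``On endomorphism algebras of Gelfand-Graev representations II.'' arXiv:2205.05601.

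\bibitem[LS]{LS} Li, W.-C.W. and Soto-Andrade, J. ``Barnes' identities and representations of $\GL(2)$. I. Finite field case.'' \emph{Journal f\"ur die reine und angewandte Mathematik} \textbf{344} (1983): 171-179.

\bibitem[Ma]{Ma} Mangerel, A. ``On a Goldbach-type problem for the Liouville function.'' \emph{International Mathematics Research Notices} (2024).

\bibitem[Ni]{Ni} Nien, C. ``A proof of the finite field analogue of Jacquet's conjecture.'' \emph{American Journal of Mathematics} \textbf{136} (2014): 653-674.

\bibitem[PS]{PS} Paolini, A. and Simion, I. ``On refined Bruhat decompositions and endomorphism algebras of Gelfand-Graev representations.'' arXiv:1810.05378.

\bibitem[SZ]{SZ} Soudry, D. and Zelingher, E. ``On gamma factors for representations of finite general linear groups.'' \emph{Essential Number Theory} \textbf{2} (2023): 45-82.

\bibitem[Th1]{Th1} Thiem, N. ``Unipotent Hecke algebras of $\GL_n(\F_q)$.'' \emph{Journal of Algebra} \textbf{284} (2005): 559-577. Numbering follows the arXiv version of February 2004.

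\bibitem[Th2]{Th2} Thiem, N. ``A skein-like multiplication algorithm for unipotent Hecke algebras.'' \emph{Transactions of the American Mathematical Society} \textbf{359} (2007): 1685-1724.

\bibitem[YZ]{YZ} Ye, R. and Zelingher, E. ``Epsilon factors of representations of finite general linear groups.'' \emph{Journal of Number Theory} \textbf{221} (2021): 122-142.

\bibitem[Ze1]{Ze} Zelevinsky, A. \emph{Representations of Finite Classical Groups}. Lecture Notes in Mathematics 869. Berlin: Springer, 1981.

\bibitem[Ze2]{Zg} Zelingher, E. ``On values of the Bessel function for generic representations of finite general linear groups.'' arXiv:2211.03678.

\end{thebibliography}

\end{document}
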